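\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\St}{\mathbf S_{N,r}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\tmix}{t_{\mathsf{mix}}}
\newcommand{\tsym}{t_{\mathsf{mix}}^{\mathsf{sym}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pol}{pol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
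\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Mixing times of Langevin dynamics for multi-spike matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Langevin dynamics on the Stiefel manifold for estimating $r$ spikes in a Wigner matrix, when all signal-to-noise ratios are of order one. For every fixed $r$ and all spike strengths, weights and temperatures, we decide whether the dynamics mixes in logarithmic time from symmetric initializations such as the uniform one. It takes time $\Theta(\log N)$ off an explicit exceptional set of parameters, and at least a power of $N$ on that set. For the posterior distribution, the only exception is a spike exactly at the spectral threshold. Off the exceptional set, the worst-case mixing time is $\Theta(\log N)$, $\Theta(N)$ or $\exp(\Theta(N))$, and we compute its exponential rate for all parameters. For equal weights, fast mixing in the recovery phase persists up to rank proportional to $N$.
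\end{abstract}

\maketitle

\section{Introduction}

In the spiked Wigner model one observes
\begin{equation}\label{eq:model}
M=G+\frac1N\sum_{j=1}^n\theta_jv_jv_j^T .
\end{equation}
Here $G$ is an $N\times N$ GOE matrix with off-diagonal variance $1/N$, the $v_j$ are orthogonal vectors of norm $\sqrt N$ independent of $G$, and $\theta_1\ge\dots\ge\theta_n>0$. The $j$-th spike detaches an eigenvalue from the bulk $[-2,2]$ exactly when $\theta_j>1$; see \cite{BBP,BGN}.

To estimate $r$ directions at once, one works on the Stiefel manifold $\St=\{X\in\R^{N\times r}:X^TX=NI_r\}$, with the metric inherited from $\R^{N\times r}$. Given weights $D=\diag(d_1\ge\dots\ge d_r>0)$ and an inverse temperature $\beta>0$, the Langevin dynamics is
\begin{equation}\label{eq:langevin}
dX_t=\nabla H(X_t)\,dt+\sqrt{2/\beta}\,dB^{\mathbf S}_t,\qquad H(X)=\tfrac12\Tr(X^TMXD),
\end{equation}
where $B^{\mathbf S}$ is Brownian motion on $\St$. Its stationary law is $\pi\propto e^{\beta H}$. The choice $D=I$ gives the objective of principal component analysis. The choice $r=n$, $d_k=\theta_k$, $\beta=1$ makes $\pi$ the posterior under the uniform prior.

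Rigorous work on such dynamics follows two lines. The first tracks observables along the trajectory. For one spike, mean field limits on bounded time intervals were obtained in \cite{LSS}, following \cite{BDG}. Chen, Giapitzakis and Shen \cite{CGS} recently proved recovery in $O(\log N)$ steps from a random start, at any fixed $\theta_1>1$, for a discretized rank-one dynamics with a soft constraint. For several spikes, Ben Arous, Gerbelot and Piccolo \cite{BGP} proved recovery by \eqref{eq:langevin}, but with a signal-to-noise ratio that grows like a power of $N$.

The second line bounds the distance to $\pi$. General criteria on manifolds, such as those of \cite{Cap}, give bounds polynomial in the dimension. The closest work to ours is that of Gheissari, Grant and Yu \cite{GGY}, who treat $r=n=1$. Writing $\beta=\alpha/\theta_1$ with $\alpha\ne1$, and assuming that $\theta_1$ exceeds a threshold $\theta_0(\alpha)$ that diverges as $\alpha\to1$, they prove $\Theta(\log N)$ mixing from symmetric initializations. For $\alpha>1$ they also find the exponential rate of the worst-case mixing time.

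We extend both of their theorems to every rank, with no largeness assumption on the spikes, and we find the exact set of parameters on which logarithmic mixing holds.

\subsection{Main results}
The integers $r,n$ and the parameters $\theta_j,d_k,\beta$ are fixed, except in Theorem~\ref{thm:growing}. Put $\theta_j=0$ for $j>n$ and $d_{r+1}=0$, and define
\[
\bar\theta_k=\max(\theta_k,1),\qquad \rho_k=\bar\theta_k+1/\bar\theta_k,\qquad \alpha_k=\beta d_k\bar\theta_k,\qquad p=\#\{k\le r:\alpha_k>1\}.
\]
Thus $\rho_k$ is the limit of the $k$-th largest eigenvalue $\lambda_k$ of $M$. Let $e_k$ be the corresponding unit eigenvector. The dynamics commutes with right multiplication by the group $K=\{O\in O(r):OD=DO\}$.

\begin{definition}
Let $P^t_\nu$ be the law of $X_t$ when $X_0\sim\nu$. The mixing time $\tmix$ is the first $t$ at which $\dtv(P^t_\nu,\pi)\le1/4$ for every $\nu$. The symmetric mixing time $\tsym$ is defined in the same way using only $K$-invariant $\nu$, a class that contains the uniform measure.
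\end{definition}

We call the parameters \emph{regular} if, for every $k\le r$,
\begin{enumerate}
\item[(R1)] $\alpha_k\neq1$;
\item[(R2)] if $\alpha_k>1$ and $d_k>d_{k+1}$, then $\rho_k>\rho_{k+1}$.
\end{enumerate}

\begin{theorem}\label{thm:main}
With probability $1-o(1)$ over $M$, the following hold. If the parameters are not regular, then $\tsym\ge cN^{1/30}$. If they are regular, then $\tsym=\Theta(\log N)$, and moreover:
\begin{enumerate}
\item if $p=0$, then $\tmix=\Theta(\log N)$;
\item if $p\ge1$ and $d_1=d_{p+1}$, then $\tmix=\Theta(N)$;
\item if $p\ge1$ and $d_1>d_{p+1}$, then $\tmix=\exp(\Theta(N))$.
\end{enumerate}
\end{theorem}

For the posterior, (R2) always holds. Hence \emph{Langevin dynamics samples the posterior in time $O(\log N)$ from all symmetric initializations if and only if no $\theta_j$ equals $1$.} Repeated and subcritical spikes are allowed. Case (2) has no rank-one counterpart.

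\begin{remark}\label{rem:left}
Suppose that the parameters are regular and $d_1>\dots>d_{p+1}$. Then the $O(\log N)$ bound also holds for initial laws invariant under the reflections $e_k\mapsto-e_k$, $k\le p$. For $r=1$ this is the class used in \cite{GGY}, whose result therefore holds for all $\theta_1>1$ and $\alpha\neq1$.
\end{remark}

\begin{remark}
At regular parameters, recovery needs no symmetry. By Proposition~\ref{prop:wells}, after time $O(\log N)$ from any start, and up to a rotation in $K$, each column $k\le p$ has squared correlation close to $1-1/\alpha_k$ with $e_k$.
\end{remark}

Let $\mu$ be the semicircle law and $g(z)=\int(z-\lambda)^{-1}\mu(d\lambda)$. Then $g(2)=1$ and $g(\rho_k)=1/\bar\theta_k$.

\begin{theorem}\label{thm:rate}
For all parameters, regular or not, $\frac1N\log\tmix\to\Delta:=\max_{k\le r}\Delta_k$ in probability, where
\begin{equation}\label{eq:Delta}
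\Delta_k=\frac12\int_{\rho_{k+1}}^{\rho_k}\Big[(\beta d_k-g(\rho))_+-(\beta d_{k+1}-g(\rho))_+\Big]d\rho .
\end{equation}
\end{theorem}

The number $\Delta_k$ is the free energy cost of exchanging the roles of $e_k$ and $e_{k+1}$. For $r=n=1$ it evaluates to the rate found in \cite{GGY}. Our last result lets the rank grow.

\begin{theorem}\label{thm:growing}
Fix $\theta_+\ge\theta_->1$ and $\beta>1/\theta_-$. There are $c_0,C>0$ such that if $r=n\le c_0N$, $D=I$ and all $\theta_j\in[\theta_-,\theta_+]$, then $\tsym\le C\log N$ with probability $1-o(1)$.
\end{theorem}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:rate} use only the spectral estimates \eqref{eq:spec}, and not the Gaussian law of $G$. The exponent $1/30$ is not optimized. We do not determine the order of $\tsym$ at irregular parameters, and we do not prove cutoff.
\end{remark}

\subsection{Outline and proof ideas}

\subsubsection{Fast symmetric mixing.}
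The proof in \cite{GGY} pushes one correlation away from the equator and then applies the Bakry--\'Emery criterion on a cap. With several columns there are also saddles at which the right eigenvectors have been found in the wrong order. We therefore follow the whole joint spectral measure of the columns, which solves a closed SDE in a Hilbert space with noise of size $N^{-1/2}$ (Section~\ref{sec:prelim}). Section~\ref{sec:fast} then has three steps.
\begin{enumerate}
\item We classify the zeros of the limiting drift and solve the linearization at each of them. Exactly one $K$-orbit is stable.
\item Near any other zero, two independent copies of the process separate exponentially fast, so one of them leaves in time $O(\log N)$. Each departure dissipates relative entropy of order $N$, and only $O(N)$ is available.
\item Near the stable orbit, a synchronous coupling contracts once the rotations are controlled.
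\end{enumerate}
Logarithmic escape from saddles goes back to Kifer \cite{Kif}. Comparing two trajectories near a saddle is an idea of \cite{Jin}, and time-averaged Fisher information is used in a similar spirit in \cite{LMRRW}.

\subsubsection{Slow mixing and the exact rate.}
In Section~\ref{sec:slow} we write the free energy of the top rows of $X$ as an integral over spectral levels. Interlacing at each level shows that the vanishing of the leading $k\times k$ minor costs at least $\Delta_k$. In Section~\ref{sec:rate} we transport mass along a path with exactly this cost, in the manner of \cite{HKS}. The maximal free energy itself is known from \cite{GH}.

\subsubsection{Growing rank.}
For $D=I$, the span of $X_t$ is the image of the initial span under a Brownian motion with drift on $GL(N)$. In Section~\ref{sec:growing} we show that this flow has a gap after its $r$-th singular value. The invariant cone method is classical for random matrix products; see \cite{BL,DDS}.

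\section{Preliminary SDE computations}\label{sec:prelim}

Let $s=\#\{j:\theta_j>1\}$, $\bar s=\max(s,r+1)$ and $\mu_N=\frac1N\sum_{i>s}\delta_{\lambda_i}$. With probability $1-o(1)$,
\begin{equation}\label{eq:spec}
\max_{i\le\bar s+1}|\lambda_i-\rho_i|+(-2-\lambda_N)_++\sup_x\big|(\mu_N-\mu)(-\infty,x]\big|=O(N^{-1/4}).
\end{equation}
This follows from rigidity \cite{EYY}, interlacing, and the outlier estimates of \cite{KY}; monotonicity in $\theta_j$ covers $\theta_j=1$.

Until Section~\ref{sec:growing}, $M=\diag(\lambda_i)$ is any deterministic sequence satisfying \eqref{eq:spec}, and $N$ is large. Constants $c,C>0$ do not depend on $N$. Adding a scalar to $M$ does not change the dynamics, so we assume $\lambda_{s+1}=2$. Replacing $D$ by $\beta D$ and rescaling time, we assume $\beta=1$. We write $\zeta(x)=x+1/x$ for $x\le1$ and $\zeta(x)=2$ for $x\ge1$, so that $\zeta(g(z))=z$ for $z\ge2$.

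The projection onto the tangent space at $X$ is $\Pi_X\xi=\xi-X\sym(X^T\xi)/N$, where $\sym A=(A+A^T)/2$. In It\^o form, with $B$ a standard Brownian motion in $\R^{N\times r}$,
\begin{equation}\label{eq:ito}
dX=(MXD-X\Lambda_N)\,dt+\sqrt2\,\Pi_XdB,\qquad\Lambda_N=\tfrac1N\sym(X^TMXD)+\big(1-\tfrac{r+1}{2N}\big)I .
\end{equation}
Let $\mathcal L$ be the generator and $\Gap$ its spectral gap.

\begin{lemma}\label{lem:smooth}
For all $x,y\in\St$ we have $\KL(P^1_x\|P^1_y)\le C|x-y|^2$. Consequently $\dtv(P^1_x,P^1_y)\le C|x-y|$ and $\KL(P^1_x\|\pi)\le CN$. Moreover $\Gap\le1$ and
\begin{equation}\label{eq:gapmix}
\log2/\Gap\le\tmix\le1+CN/\Gap .
\end{equation}
\end{lemma}

\begin{proof}
The second fundamental form of $\St$ is $\xi\mapsto-X\xi^T\xi/N$, of norm at most $N^{-1/2}$. The Gauss equation and $|MXD|\le C\sqrt N$ give $\mathrm{Ric}-\nabla^2H\succeq-C$. Under such a curvature bound, the log-Harnack inequality \cite{Wang} states that $\KL(P^1_x\|P^1_y)\le C\dist(x,y)^2$. Two frames lie in a common subspace of dimension $2r+1$, so $\dist(x,y)\le C|x-y|$. The two consequences follow from Pinsker's inequality and convexity.

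Some entry $X_{i1}$ has variance at least $1$ under $\pi$, so $\Gap\le1$. The lower bound in \eqref{eq:gapmix} comes from evaluating an eigenfunction where its modulus is largest. For the upper bound, the entropy estimate shows that $P_x^1$ has density at most $e^{CN}$ outside a set of $P^1_x$-measure $1/16$. Apply $L^2$ decay to the bounded part.
\end{proof}

Let $\cI=[-3,2]$, and let $H^{-1}$ be the dual of the Sobolev space $H^1(\cI)$. On $H^{-1}$, multiplication by $\lambda$ is bounded and has spectrum in $\cI$. Bounded sets of measures are precompact in $H^{-1}$. Write $X_i\in\R^r$ for the $i$-th row of $X$, and define
\[
u(X)=(Q,\Sigma),\qquad Q=N^{-1/2}(X_{ik})_{i\le s,\,k\le r},\qquad\Sigma=\frac1N\sum_{i>s}X_iX_i^T\delta_{\lambda_i}.
\]
This is an element of the Hilbert space $\cH=\R^{s\times r}\oplus(H^{-1}\otimes\mathrm{Sym}_r)$. It lies in the compact set $\cK$ of pairs in which $\Sigma$ is a positive semidefinite measure and $Q^TQ+\Sigma(\cI)=I$. We write $q_i$ for the rows of $Q$. With $R=\diag(\rho_1,\dots,\rho_s)$, put
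\begin{gather*}
\Lambda(u)=\sym\Big[\Big(Q^TRQ+\int\lambda\,d\Sigma\Big)D\Big]+I,\qquad A(\lambda)=\Lambda(u)-\lambda D,\\
b(u)=\big(RQD-Q\Lambda(u),\ 2I\mu-A(\lambda)\Sigma-\Sigma A(\lambda)\big).
\end{gather*}
For a linear functional $\ell(Q,\Sigma)=\Tr\Xi^TQ+\int\Tr(\Phi\,d\Sigma)$ on $\cH$, with $\Phi$ symmetric, put
\[
\Gamma_u(\ell)=|\Xi|^2+4\int\Tr(\Phi\,d\Sigma\,\Phi)-\Big|\sym\Big(Q^T\Xi+2\int d\Sigma\,\Phi\Big)\Big|^2 .
\]
Let $K'$ be the centralizer of $R$ in $O(s)$. The group $\mathcal G=K'\times K$ acts on $\cH$ by the isometries $(Q,\Sigma)\mapsto(O'QO,O^T\Sigma O)$, and this action preserves $\cK$, $b$ and $\Gamma$. We write $u\cdot O$ for the action of $O\in K$.

\begin{lemma}\label{lem:sde}
The process $u_t=u(X_t)$ solves $du_t=b_N(u_t)dt+\sqrt2\,\sigma(X_t)dB_t$. Here $b_N$ is a $K$-equivariant polynomial map that converges to $b$, with its derivatives, uniformly on bounded sets. Moreover
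\[
\|\sigma(X)\|_{\mathrm{HS}}\le\frac C{\sqrt N},\qquad\|\sigma(X)-\sigma(X')\|_{\mathrm{HS}}\le\frac{C|X-X'|}N,\qquad|\ell\circ\sigma(X)|^2=\frac{\Gamma_{u(X)}(\ell)}N .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ito}, the row $X_i$ has drift $-(\Lambda_N-\lambda_iD)X_i$ and covariation rate $2I-\frac1N(|X_i|^2I+X_iX_i^T)$. So $b_N$ is obtained from $b$ by replacing $\rho_i,\mu,\Lambda$ with $\lambda_i,\mu_N,\Lambda_N$, and subtracting $\frac1N((\Tr\Sigma)I+\Sigma)$ from the second component.

Next, $\sigma(X)=du(X)\,\Pi_X$, where $du(X)$ is the Euclidean differential. The point masses are bounded in $H^{-1}$, so $du$ satisfies the two Hilbert--Schmidt bounds. Also $I-\Pi_X$ is the projection onto the orthonormal vectors $XS_a/\sqrt N$, where $(S_a)$ is an orthonormal basis of $\mathrm{Sym}_r$. Hence
\begin{equation}\label{eq:proj}
\|\Pi_X-\Pi_{X'}\|_{\mathrm{HS}}\le C|X-X'|/\sqrt N,
\end{equation}
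and the bounds on $\sigma$ follow. Finally, the Euclidean gradient $\xi$ of $\ell(u(X))$ has rows $\Xi_i/\sqrt N$ for $i\le s$ and $2\Phi(\lambda_i)X_i/N$ for $i>s$. The last identity is $|\Pi_X\xi|^2=|\xi|^2-|\sym X^T\xi|^2/N$.
\end{proof}

\begin{lemma}\label{lem:budget}
For every $x$ and $T\ge1$, $\ \E_x\int_1^T|b_N(u_t)|^2dt\le C+CT/N$.
\end{lemma}

\begin{proof}
Let $f_t$ be the density of $P_x^t$ with respect to $\pi$, and $I_t=\int|\nabla f_t|^2f_t^{-1}d\pi$. Since $b_N(u)=\mathcal Lu$, integration by parts and Lemma~\ref{lem:sde} give
\[
y_t:=\int f_t\langle b_N(u),\mathcal Lu\rangle\,d\pi\le\frac C{\sqrt N}\int|\nabla f_t|\,|b_N(u)|\,d\pi+\frac CN\le C\sqrt{\frac{I_ty_t}N}+\frac CN .
\]
Thus $\E_x|b_N(u_t)|^2=y_t\le C(I_t+1)/N$. Now $\int_1^\infty I_t\,dt=\KL(P^1_x\|\pi)\le CN$.
\end{proof}

\section{Fast symmetric mixing}\label{sec:fast}

In this section the parameters are regular. If $p\ge1$, then $\rho_p>\rho_{p+1}\ge2$. This follows from (R2) if $d_p>d_{p+1}$, and from $\alpha_p>\alpha_{p+1}$ otherwise. In particular $p\le s$.

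\subsection{The zeros of the drift}
A \emph{matching} is an injective map $\iota$ from a subset of the columns $\{1,\dots,r\}$ to the rows $\{1,\dots,s\}$, such that $d_k>g(\rho_{\iota(k)})$ on its domain. Put $z_k=\rho_{\iota(k)}$ for matched $k$ and $z_k=\zeta(d_k)$ for unmatched $k$. Define
\[
m_k=1-\frac{g(z_k)}{d_k}\ge0,\qquad\nu_k=\frac{\mu(d\lambda)}{d_k(z_k-\lambda)}+m_k\delta_{z_k}.
\]
Each $\nu_k$ is a probability measure. Let $u_\iota\in\cK$ have $\Sigma=\diag(\nu_k|_\cI)$, $Q_{\iota(k)k}=\sqrt{m_k}$ for matched $k$, and all other entries of $Q$ zero. Let $u_*$ be the point given by $\iota(k)=k$ for $k\le p$, and let $\cO=u_*\cdot K$.

\begin{lemma}\label{lem:zeros}
The zeros of $b$ in $\cK$ are the finitely many orbits $\mathcal Gu_\iota$. Moreover $\mathcal Gu_*=\cO$.
\end{lemma}

\begin{proof}
Since $d_k\int(z_k-\lambda)d\nu_k=1$, we have $\Lambda(u_\iota)=\diag(d_kz_k)$, and then $b(u_\iota)=0$.

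Conversely, suppose that $b(u)=0$. Then $A(\rho_i)q_i=0$ and $A\Sigma+\Sigma A=2I\mu$. Let $\Sigma'\succeq0$ be the density of $\Sigma$ with respect to $\mu$. Test $A\Sigma'+\Sigma'A=2I$ on eigenvectors of $A$. This gives $A(\lambda)\succ0$, and hence $\Sigma'=A^{-1}$, for $\mu$-almost every $\lambda$. Therefore $A(2)\succeq0$ and $A(\lambda)\succ0$ for $\lambda<2$. The singular part of $\Sigma$ solves the homogeneous equation, so it equals $\Sigma_0\delta_2$ with $A(2)\Sigma_0=0$.

In terms of $\tilde\Lambda=D^{-1/2}\Lambda D^{-1/2}\succeq2$, the constraint defining $\cK$ reads
\[
D=g(\tilde\Lambda)+\sum_iD^{1/2}q_iq_i^TD^{1/2}+D^{1/2}\Sigma_0D^{1/2}.
\]
Each term after the first has its range in an eigenspace of $\tilde\Lambda$. So $D$ commutes with $\tilde\Lambda$, and after a rotation in $K$ we have $\tilde\Lambda=\diag(z_k)$ and $Q^TQ+\Sigma_0=\diag(1-g(z_k)/d_k)$.

Column $k$ of $Q$ is supported on the rows with $\rho_i=z_k$, and $\Sigma_0$ is supported on the indices with $z_k=2$. Hence $\Sigma_0$ is diagonal and the columns of $Q$ are orthogonal. A rotation in $K'$ makes the nonzero columns positive multiples of distinct basis vectors, and this defines $\iota$. For a zero column, either $g(z_k)=d_k$, or $z_k=2$ and $d_k\ge1$. In both cases $z_k=\zeta(d_k)$.

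Finally, by (R2), indices $k\le p$ that share the value of $\rho_k$ also share $d_k$, and $\rho_p>\rho_{p+1}$. So each left rotation of $u_*$ equals a right rotation.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $L$ be the derivative of $b$ at $u_\iota$. Its spectrum is real and has finitely many positive points.
\begin{enumerate}
\item[(a)] If $u_\iota\notin\cO$, there are $\omega_0>0$ and a functional $\ell$ with $\ell L=\omega_0\ell$ and $\Gamma_{u_\iota}(\ell)>0$.
\item[(b)] If $u_\iota=u_*$, then $L$ vanishes on the tangent space $\mathcal T$ of $\cO$, and the induced operator on $\cH/\mathcal T$ has spectrum in $(-\infty,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Block structure.} Let $(\hat Q,\hat\Sigma)$ be a variation of $u_\iota$. If row $i$ is not in the range of $\iota$, each coordinate $\hat Q_{ik}$ is a one-dimensional block of $L$, with eigenvalue $d_k(\rho_i-z_k)$. The remaining coordinates form one block for each unordered pair $\{k,l\}$, where $k=l$ is allowed. It consists of $\hat\Sigma_{kl}$, together with $\hat Q_{\iota(k)l}$ and $\hat Q_{\iota(l)k}$ when these are defined. On this block put
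\[
\eta=\hat\Sigma_{kl}+\sum_i(Q_{ik}\hat Q_{il}+Q_{il}\hat Q_{ik})\delta_{\rho_i},\qquad\nu=\frac{\nu_k+\nu_l}2,\qquad\bar z=\frac{d_kz_k+d_lz_l}{d_k+d_l}\ge2 .
\]
Thus $\eta$ ranges over the sum of $H^{-1}$ and the span of the atoms of $\nu$ outside $\cI$. The variation of $\Lambda_{kl}$ is $\frac12(d_k+d_l)\langle\eta,\lambda\rangle$. Differentiating $b$, we find that $L$ acts on $\eta$ as
\[
(d_k+d_l)(S-\bar z),\qquad S\eta=\lambda\eta-\langle\eta,\lambda\rangle\nu .
\]
The variable $\eta$ determines the coordinates of the block, except when $k\ne l$ are both matched and $z_k=z_l$. In that case $\{\eta=0\}$ is a line on which $L$ vanishes.

The operator $S$ is a rank-one perturbation of multiplication by $\lambda$. Its perturbation determinant is
\[
1+\int\frac{\lambda\,d\nu}{w-\lambda}=w\,g_\nu(w),\qquad g_\nu(w):=\int\frac{d\nu}{w-\lambda}.
\]
By the Weinstein--Aronszajn formula \cite[Chapter IV, \S6]{Kato}, the algebraic multiplicity of $w\notin\cI$ for $S$ is its multiplicity for multiplication by $\lambda$, plus the order of the determinant at $w$. At an atom of $\nu$ these are $1$ and $-1$. So the spectrum of $S$ outside $\cI$ consists of the zeros of $g_\nu$. These are real and simple, and at most two of them exceed $2$. This proves the first claim.

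Partial fractions give $g_{\nu_k}(w)=(d_k-g(w))/(d_k(w-z_k))$. So if $z_k>z_l$,
\begin{equation}\label{eq:key}
g_\nu(\bar z)=\frac{(d_k+d_l)(d_l-d_k)}{2d_kd_l(z_k-z_l)} .
\end{equation}
If in addition $k$ is matched, then $g_\nu$ decreases to $-\infty$ on $[\bar z,z_k)$ and is positive on $(z_k,\infty)$.

\emph{Proof of (a).} Suppose first that $\rho_i>z_k$ for some $k$ and some row $i$ outside the range of $\iota$. Take $\ell=\hat Q_{ik}$, for which $\Gamma(\ell)=1$.

Suppose next that some matched $k$ and some $l$ satisfy $d_l>d_k$ and $z_l<z_k$. By \eqref{eq:key}, $g_\nu$ has a zero $w\in(\bar z,z_k)$. Take $\ell=\langle\eta,\phi\rangle$ with $\phi=\lambda/(w-\lambda)$. Since $\int\phi\,d\nu=-1$ and $\lambda\phi+\lambda=w\phi$, we get $\ell L=(d_k+d_l)(w-\bar z)\ell$. The formula for $\Gamma$ gives $\Gamma(\ell)=2\mathrm{Var}_\nu(\phi)>0$.

It remains to show that if neither case occurs, then $u_\iota\in\cO$. An unmatched $l$ cannot have larger weight than a matched $k$, since then $z_l=\zeta(d_l)<z_k$. So after permuting columns of equal weight, the matched columns are $1,\dots,p'$, and $z_1\ge\dots\ge z_{p'}$. Every unused row has $\rho_i\le z_{p'}$. Hence $z_k=\rho_k$ for $k\le p'$, and up to $K'$ we have $\iota(k)=k$. The definition of a matching gives $p'\le p$. If $p'<p$, then row $p'+1$ is unused and $\rho_{p'+1}>\zeta(d_{p'+1})$, which is the first case. So $p'=p$.

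\emph{Proof of (b).} At $u_*$ we have $z_k>\rho_{p+1}\ge2$ for all $k$, where (R1) is used for $k>p$. So the one-dimensional blocks are negative, and $\bar z>2$ in every other block. If $\nu$ has no atom above $\bar z$, then $g_\nu$ has no zero in $[\bar z,\infty)$. Otherwise, say $k$ is matched and $z_k>z_l$. Then $d_k\ge d_l$. By \eqref{eq:key}, the only possible zero in $[\bar z,\infty)$ is $\bar z$ itself, and it occurs exactly when $d_k=d_l$.

Taking the line $\{\eta=0\}$ into account, and using (R2), each block has negative spectrum apart from at most one simple eigenvalue $0$. This eigenvalue occurs only if $k\ne l$, $d_k=d_l$, and one of $k,l$ is matched. In that case the infinitesimal rotation of columns $k$ and $l$ is a nonzero vector of the block, and $L$ kills it by equivariance. These vectors span $\mathcal T$.
\end{proof}

\subsection{Leaving the saddles}

\begin{lemma}\label{lem:escape}
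For every $\epsilon_0>0$ there are $b_0,c,C>0$ such that, whenever $\dist(u(x),\cO)>\epsilon_0$,
\[
\p_x\big(|b_N(u_t)|\ge b_0\text{ for some }t\le C\log N\big)\ge c .
\]
\end{lemma}

\begin{proof}
By compactness, for small $b_0$ the set $\{u\in\cK:|b_N(u)|\le b_0\}$ lies in the union of arbitrarily small disjoint neighborhoods of the orbits of zeros. We may therefore assume that $|b_N(u(x))|<b_0$ and that $u(x)$ is near an orbit $\mathcal Gu_\iota\ne\cO$. The process stays near this orbit for as long as $|b_N(u_t)|\le b_0$.

\emph{An indefinite form.} Take $L,\ell,\omega_0$ from Lemma~\ref{lem:linear}, and choose $\omega\in(0,\omega_0)$ outside the spectrum of $L$. Let $P_\pm$ be the Riesz projections onto the spectrum above and below $\omega$. Define bounded quadratic forms
\[
J_\pm(h)=\int_0^\infty|e^{\mp t(L-\omega)}P_\pm h|^2dt,\qquad J=J_+-\vartheta J_-,
\]
and use the same letters for the associated bilinear forms. Then
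\[
2J(h,(L-\omega)h)=|P_+h|^2+\vartheta|P_-h|^2 .
\]
Since $\ell P_+=\ell$, we also have $J_+(h)\ge c\,\ell(h)^2$. Fix $\vartheta>0$ small, and put $J^\gamma(h)=J(\gamma^{-1}h)$ for $\gamma\in\mathcal G$.

By Lemma~\ref{lem:sde}, equivariance and continuity, there is $\epsilon_2>0$ with the following property. If $u=u(X)$ and $u'=u(X')$ are within $2\epsilon_2$ of $\gamma u_\iota$, and $h=u-u'$, then
\begin{equation}\label{eq:cone}
2J^\gamma(h,b_N(u)-b_N(u'))\ge2\omega J^\gamma(h)+c|h|^2,\qquad\Tr(\sigma^TJ^\gamma\sigma)\ge c/N\ \text{ at $X$ and $X'$}.
\end{equation}

Let $\chi\ge0$ be smooth, supported in $[0,\epsilon_2^2]$, and equal to $1$ on $[0,\epsilon_2^2/4]$. Let $J_u$ be the average of $J^\gamma$ under the probability measure proportional to $\chi(|u-\gamma u_\iota|^2)\,d\gamma$, where $d\gamma$ is Haar measure. Within distance $\epsilon_2/4$ of the orbit, $u\mapsto J_u$ has bounded first and second derivatives. The inequalities \eqref{eq:cone} are linear in the form, so they hold for $J_u$ whenever $|h|\le\epsilon_2$. We now take $b_0$ small in terms of these constants.

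\emph{Two copies.} Run two independent copies of the dynamics from $x$, and put $h_t=u_t-u_t'$ and $\psi_t=J_{u_t}(h_t)$. Let $\tau$ be the first time at which $|h_t|=\epsilon_2$ or one of the copies has $|b_N|\ge b_0$. Before $\tau$, the dependence of $J_{u_t}$ on $u_t$ contributes $O((b_0+1/N)|h|^2+|h|/N)$ to the drift of $\psi$. So by \eqref{eq:cone} this drift is at least $2\omega\psi+c_1(|h|^2+1/N)$. The quadratic variation of $\psi$ has rate at most $C|h|^2/N$.

Let $\mathcal M$ be the martingale part of $Ne^{-2\omega t}\psi_t$, and put $a=c_1/(4\omega)$. Then, for some $c_2>0$,
\[
Ne^{-2\omega t}\psi_t\ge2a(1-e^{-2\omega t})+\mathcal M_t+c_2\langle\mathcal M\rangle_t\qquad(t\le\tau).
\]
By the exponential martingale inequality, $\inf_t(\mathcal M_t+c_2\langle\mathcal M\rangle_t)\ge-a$ with probability at least $1-e^{-2c_2a}$. On this event, $\psi_t\ge a(e^{2\omega t}-2)/N$ for all $t\le\tau$. Since $\psi$ is bounded, $\tau\le C\log N$.

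On the same event we cannot have $|h_\tau|=\epsilon_2$, because \eqref{eq:cone} would give $c\epsilon_2^2-O(1/N)\le C\epsilon_2b_0$. So one of the two copies reaches $|b_N|\ge b_0$ by time $C\log N$, and the copies have the same law.
\end{proof}

\subsection{Reaching a well and mixing inside it}
Let $K_0$ be the identity component of $K$, and put $\bar P^t_x=\int_{K_0}P^t_{xO}\,dO$.

\begin{proposition}\label{prop:wells}
Let $\epsilon_1>0$ be sufficiently small, and let $\cW=\{x:|u(x)-u_*|\le\epsilon_1\}$.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there is $C$ such that $P^t_x(\cW K)\ge1-\epsilon$ for all $x$ and all $t\in[C\log N,N^2]$.
\item[(b)] There is $T=O(\log N)$ such that $\sup_{x,x'\in\cW}\dtv(\bar P^T_x,\bar P^T_{x'})\to0$. If $\cO$ is finite, the same holds with $P$ in place of $\bar P$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Controlling the rotations.} Let $\Omega$ be a bounded linear map from $\cH$ to the Lie algebra of $K$, such that the infinitesimal rotation $u_*\cdot\Omega(h)$ is the orthogonal projection of $h$ onto $\mathcal T$. Take $\Omega=0$ if $\cO$ is finite. Let $\tilde X$ solve \eqref{eq:ito} with the extra drift $-\tilde X\Omega(\tilde u-u_*)$, where $\tilde u=u(\tilde X)$.

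Define $O_t\in K_0$ by $\dot O=-O\,\Omega(\tilde u-u_*)$ and $O_0=I$. Then $X_t=\tilde X_tO_t^{-1}$ solves \eqref{eq:ito} for a rotated Brownian motion. So $\tilde X$ and the Langevin dynamics agree modulo $K_0$.

The drift of $\tilde u$ is $\tilde b_N(u)=b_N(u)-u\cdot\Omega(u-u_*)$. The derivative $\tilde L$ of its limit at $u_*$ equals $-1$ on $\mathcal T$, and it agrees with $L$ on $\cH/\mathcal T$. By Lemma~\ref{lem:linear}(b) it has negative spectrum. So $\|h\|_*^2=\int_0^\infty|e^{t\tilde L}h|^2dt$ defines an equivalent Hilbert norm, and on a small ball around $u_*$,
\begin{equation}\label{eq:contract}
\langle u-u',\tilde b_N(u)-\tilde b_N(u')\rangle_*\le-c\|u-u'\|_*^2,\qquad\Lambda_N-\lambda_iD\succeq c\quad(i>s).
\end{equation}

\emph{Staying near $u_*$.} In this ball, $V=\|\tilde u-u_*\|_*^2$ has drift at most $-cV+o(1)$, and quadratic variation rate at most $C/N$. Fix a small $v>0$, and then a small $a>0$. The drift of $e^{aNV}$ is nonpositive when $v\le V\le2v$, and it is at most $CNe^{aNv}$ when $V\le v$. By optional stopping,
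\begin{equation}\label{eq:stay}
V_0\le v\quad\Longrightarrow\quad\p\Big(\sup_{t\le N^2}V_t\ge2v\Big)\le CN^3e^{-avN}.
\end{equation}

\emph{Proof of (a).} Choose $\epsilon_0$ so small that, by \eqref{eq:stay}, a process started with $\dist(u,\cO)\le\epsilon_0$ remains in $\cW K$ until time $N^2$ with probability $1-o(1)$. By Lemma~\ref{lem:sde}, once $|b_N(u_t)|\ge b_0$, it stays above $b_0/2$ for a time $c$ with probability at least $1/2$. Together with Lemma~\ref{lem:escape}, this gives $T_0=O(\log N)$ such that
\[
\E_x\int_0^{T_0}|b_N(u_t)|^2dt\ge c\qquad\text{whenever }\dist(u(x),\cO)>\epsilon_0 .
\]
By the Markov property and Lemma~\ref{lem:budget}, for every $x$ and $j_0$,
\[
c\sum_{j=1}^{j_0}\p_x\big(\dist(u_{jT_0},\cO)>\epsilon_0\big)\le C+Cj_0T_0/N .
\]
For a large fixed $j_0$, one of these probabilities is less than $\epsilon/2$. This proves (a).

\emph{Proof of (b).} Run $\tilde X,\tilde X'$ from $x,x'\in\cW$ with the same Brownian motion. Stop them when one leaves the ball on which \eqref{eq:contract} holds. By \eqref{eq:stay}, this has probability $o(1)$ before time $N^2$. Put $\xi=\tilde X-\tilde X'$ and $h=\tilde u-\tilde u'$, and let $\xi^{\mathrm b}$ consist of the rows $i>s$ of $\xi$. Then $|\xi|^2\le|\xi^{\mathrm b}|^2+N|h|^2$.

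The matrices $\Lambda_N$ and $\Omega$ are Lipschitz functions of $u$, and $\Omega$ is antisymmetric. So by \eqref{eq:contract}, \eqref{eq:proj} and Lemma~\ref{lem:sde}, up to martingale terms,
\[
d|\xi^{\mathrm b}|^2\le\Big(-c|\xi^{\mathrm b}|^2+C\sqrt N|h||\xi^{\mathrm b}|+\frac CN|\xi|^2\Big)dt,\qquad d\|h\|_*^2\le\Big(-c\|h\|_*^2+\frac C{N^2}|\xi|^2\Big)dt .
\]
For a large constant $C_1$, the quantity $U=|\xi^{\mathrm b}|^2+C_1N\|h\|_*^2$ therefore has drift at most $-cU$. Since $U_0\le CN$, there is $t=O(\log N)$ at which $|\xi_t|\le1/N$ with probability $1-o(1)$. Finally $\bar P^{t+1}_x=\E\bar P^1_{\tilde X_t}$, and Lemma~\ref{lem:smooth} gives (b) with $T=t+1$. If $\cO$ is finite, then $\tilde X=X$ and no averaging is needed.
\end{proof}

\begin{proof}[Proof of the $O(\log N)$ and $O(N)$ bounds in Theorem~\ref{thm:main}]
Fix $x_*\in\cW$. By Proposition~\ref{prop:wells}, there is $t=O(\log N)$ such that $P^t_\nu$ is within $1/10$ of $\int_KP^T_{x_*O}\,dO$ for every $K$-invariant $\nu$. This includes $\nu=\pi$, so $\tsym=O(\log N)$.

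If $d_1>\dots>d_{p+1}$, then $\cO$ consists of $2^p$ points. From any start, the law at time $t$ is then close to a mixture of $2^p$ fixed laws, one for each well. The reflections $e_k\mapsto-e_k$ permute the wells transitively, so an initial law invariant under them gives equal weights. This proves Remark~\ref{rem:left}. For $p=0$ it proves the upper bound in (1).

In case (2), each group of columns of equal weight contains an unmatched column, whose sign change fixes $u_*$. Hence $\cW K=\cW K_0$, and all the laws $\bar P^t_x$ are within $1/10$ of one another after time $O(\log N)$. Write $O\in K_0$ as $e^\Omega$ with $|\Omega|\le C$. For $t_1>0$, the process $X_te^{t\Omega/t_1}$ solves \eqref{eq:ito} with an extra tangent drift of norm at most $C\sqrt N/t_1$. Girsanov's theorem gives $\KL(P^{t_1}_{xO}\|P^{t_1}_x)\le CN/t_1$. So $\dtv(P^{t_1}_x,\bar P^{t_1}_x)\le1/20$ when $t_1$ is a large multiple of $N$, and $\tmix=O(N)$.
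\end{proof}

\section{Slow mixing}\label{sec:slow}

\subsection{The free energy barrier}
The parameters are now arbitrary. From here on, $Q$ consists of the first $\bar s$ rows of $X/\sqrt N$, and $R=\diag(\rho_1,\dots,\rho_{\bar s})$. Let $z_+=\max(\rho_1,\zeta(d_r))+1$. For $w\ge0$ and $Q^TQ\preceq I$, put
\begin{gather*}
\varphi(w)=\frac12\min_{2\le z\le z_+}\Big(zw-\int\log(z-\lambda)\,d\mu\Big),\qquad W=D^{1/2}(I-Q^TQ)D^{1/2},\\
F(Q)=\tfrac12\Tr(Q^TRQD)+\Tr\varphi(W).
\end{gather*}
The minimum is attained at $z=\min(\zeta(w),z_+)=2\varphi'(w)$. Let $Q_*$ be diagonal with $(Q_*)_{kk}^2=(1-g(\rho_k)/d_k)_+$. Let $Q_{[k]}$ be the leading $k\times k$ block of $Q$.

\begin{lemma}\label{lem:barrier}
The maximum of $F$ is $F_*:=F(Q_*)$. If $\det Q_{[k]}=0$, then $F(Q)\le F_*-\Delta_k$.
\end{lemma}

\begin{proof}
Put $B_\rho=\sum_{i:\rho_i>\rho}D^{1/2}q_iq_i^TD^{1/2}$. Integrating $\varphi'$ gives $\varphi(w)=\varphi(0)+w+\frac12\int_2^{z_+}\min(w,g(\rho))d\rho$. Hence
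\[
F(Q)=r\varphi(0)+\Tr D+\frac12\int_2^{z_+}\big[\Tr B_\rho+\Tr\min(W,g(\rho))\big]d\rho .
\]
Since $W\preceq D-B_\rho$, the integrand is at most $\Tr D-\Tr(D-B_\rho-g(\rho))_+$.

The rank of $B_\rho$ is at most $j=\#\{i:\rho_i>\rho\}$. By interlacing, the $l$-th eigenvalue of the compression of $D$ to $\ker B_\rho$ is at least $d_{j+l}$, for $l\le r-j$. So the integrand is at most
\[
\Tr D-\sum_{j<l\le r}(d_l-g(\rho))_+ .
\]
At $Q_*$ we have $W=\diag(\min(d_l,g(\rho_l)))$, and equality holds for every $\rho$.

Now let $\det Q_{[k]}=0$ and $\rho_{k+1}<\rho<\rho_k$, so that $j=k$. Then $\ker B_\rho$ contains a nonzero vector supported on the first $k$ coordinates. The top eigenvalue of the compression is therefore at least $d_k$, rather than $d_{k+1}$. This lowers the bound by the integrand of \eqref{eq:Delta}.
\end{proof}

Let $\kappa=N^{-1/12}$, and let $Q^\circ$ be defined like $Q_*$ with $g(\rho_k+\kappa)$ in place of $g(\rho_k)$. For diagonal $Q$, with $W=\diag(w_k)$ and $\zeta(w_k)\le z_+$, we have
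\begin{equation}\label{eq:dF}
\partial F/\partial w_k=\tfrac12(\zeta(w_k)-\rho_k).
\end{equation}
It follows that $F(Q^\circ)\ge F_*-C\kappa$.

We also need trial measures. Let $\xi$ be a standard Gaussian $N\times r$ matrix, conditioned on the event
\[
\mathcal E=\Big\{\max_{i\le\bar s}|\xi_i|\le N^{1/4},\quad\Big|\frac1N\sum_{i>\bar s}\xi_i\xi_i^T\delta_{\lambda_i}-I\mu\Big|_{H^{-1}}\le CN^{-1/4}\Big\}.
\]
By \eqref{eq:spec} and Chebyshev's inequality, $\p(\mathcal E)\to1$. Call $Q$ \emph{admissible} if $\zeta(W)$ has spectrum in $[2+\kappa,z_+]$. For such $Q$, define a matrix $Y$ by its rows,
\begin{equation}\label{eq:trial}
Y_i=\sqrt Nq_i+\xi_i\quad(i\le\bar s),\qquad Y_i=D^{-1/2}(\zeta(W)-\lambda_i)^{-1/2}\xi_i\quad(i>\bar s).
\end{equation}
Let $\nu_Q$ be the law of $\pol(Y):=Y(Y^TY/N)^{-1/2}\in\St$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:equil}
\begin{enumerate}
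\item[(a)] For closed $\mathcal A$, $\ \pi(Q\in\mathcal A)\le\exp\big(-N(F_*-\sup_{\mathcal A}F)+C\kappa N\big)$.
\item[(b)] For admissible $Q$, we have $Y^TY/N=I+O(\kappa)$ and $d\nu_Q/d\pi\le\exp\big(N(F_*-F(Q))+C\kappa N\big)$.
\end{enumerate}
\end{lemma}

\subsection{Lower bounding the mixing times}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:rate}]
\emph{The exponential bound.} Suppose that $\Delta_k>0$, and let $f$ be the truncation of $\epsilon^{-1}\det Q_{[k]}$ to $[-1,1]$. It has mean zero by symmetry. By Lemmas~\ref{lem:barrier} and~\ref{lem:equil} and the continuity of $F$, we have $\pi(|f|<1)\le e^{-N(\Delta_k-o_\epsilon(1))}$. Using $f$ as a test function, and recalling that $\Gap\le1$, we get
\begin{equation}\label{eq:gapupper}
\liminf_{N\to\infty}-\tfrac1N\log\Gap\ge\Delta .
\end{equation}
In case (3), some $k\le p$ has $d_k>d_{k+1}$, and (R2) gives $\Delta_k>0$. So (3) will follow from Theorem~\ref{thm:rate}.

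\emph{The linear bound.} In case (2), $\pi$ is $K$-invariant and gives mass at least $1/2$ to $\cW K$. Hence $Q_{11}$ has mean zero and variance at least $c$. Since $|\nabla Q_{11}|^2\le1/N$, we get $\Gap\le C/N$, and \eqref{eq:gapmix} applies.

\emph{The logarithmic bound.} Let $x$ and $x'$ be the frames formed by the top $r$ and the bottom $r$ eigenvectors. Then $u(x)$ is at distance at least $c$ from $u(x')\cdot K$, as one sees from $\Tr X^TMX/N$. With probability $1-o(1)$, the martingale part of $u_t$ has norm at most $N^{-1/3}$ until time $\log N$. Take any two paths with this property, started from $x$ and $x'$, and any $O\in K$. Gr\"onwall's inequality, run backwards in time, gives
\[
c\le e^{Ct}\big(|u_t-u_t'\cdot O|+4N^{-1/3}\big).
\]
So at time $c'\log N$ the $K$-symmetrized laws from $x$ and $x'$ are at total variation distance $1-o(1)$. Hence $\tmix\ge\tsym\ge c'\log N$.

\emph{Irregular parameters.} Let $a=\kappa^{1/5}=N^{-1/60}$, and let $k$ be an index at which (R1) or (R2) fails. The function $\psi=|D^{1/2}q_k|$ is $K$-invariant and $CN^{-1/2}$-Lipschitz on $\St$. We construct an admissible $Q'$ with
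\[
F(Q')\ge F_*-Ca^4,\qquad|\psi(Q')-\psi(Q^\circ)|\ge a/2 .
\]
If (R2) fails, exchange rows $k$ and $k+1$ of $Q^\circ$. This preserves $F$ and changes $\psi$ by an amount of order one. If (R1) fails, then $d_k=g(\rho_k)$, and so $\psi(Q^\circ)\le C\kappa^{1/4}=o(a)$. Let $Q'$ be diagonal, with $w_k$ decreased by $a^2$. Then $\psi(Q')\ge a$, and \eqref{eq:dF} gives the bound on $F$.

By Lemma~\ref{lem:equil}(b), the $K$-symmetrizations of $\nu_{Q^\circ}$ and $\nu_{Q'}$ have densities at most $e^{CNa^4}$. On their supports, $\psi$ is within $O(\kappa)$ of $\psi(Q^\circ)$ and $\psi(Q')$ respectively. The Davies--Gaffney inequality \cite{Dav} states that, for measurable sets $A_1,A_2$,
\[
\p_\pi(X_0\in A_1,\ X_t\in A_2)\le e^{-\dist(A_1,A_2)^2/4t}.
\]
So from either law, $\psi(X_t)$ differs from its initial value by more than $a/5$ with probability at most $\exp(CNa^4-cNa^2/t)$. For $t=c'a^{-2}$ this is $o(1)$, and the two laws at time $t$ are at distance $1-o(1)$. Hence $\tsym\ge c'N^{1/30}$.
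\end{proof}

\section{The exact metastability rate}\label{sec:rate}

By \eqref{eq:gapmix} and \eqref{eq:gapupper}, Theorem~\ref{thm:rate} follows from the next proposition.

\begin{proposition}
For all parameters, $\limsup_{N\to\infty}-\frac1N\log\Gap\le\Delta$.
\end{proposition}

\begin{proof}
Changing the weights and the first $r+1$ eigenvalues by at most $\epsilon$ changes $H$ by $O(\epsilon N)$. It therefore changes $\Gap$ by a factor $e^{O(\epsilon N)}$. Since $\Delta$ is continuous in $(d_k,\rho_k)$, we may assume that
\[
d_1>\dots>d_r,\qquad\rho_1>\dots>\rho_{r+1}>2,\qquad\alpha_k\ne1\ \text{ for all }k .
\]
These parameters are regular, and $\bar s=s$. There are $2^p$ wells $\cW O$, labelled by the signs of $\det Q_{[k]}$ for $k\le p$. We may also assume that $\Gap\le1/N$. By Theorem~\ref{thm:main}(1), this forces $p\ge1$.

\emph{The eigenfunction.} Let $\mathcal Lf=-\Gap\,f$ with $\max|f|=1$. For $t=O(\log N)$ we have $\E_xf(X_t)=f(x)+o(1)$, uniformly in $x$. By Proposition~\ref{prop:wells}(b), $f$ is constant up to $o(1)$ on each well. By part (a), every value of $f$ is within $1/4$ of the convex hull of these constants. The function $|f|$ takes both the values $0$ and $1$, so two of the constants differ by at least $1/2$.

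Hence there are $k\le p$ and two wells, whose labels differ only in the $k$-th sign, on which $f$ differs by at least $1/(2p)-o(1)$. Composing $f$ with an element of $K$, we may assume that one of these wells is $\cW$.

\emph{The path.} Write $g_j=g(\rho_j)$ and $\tilde q_j=D^{1/2}q_j$, and let $\mathbf e_j$ be the standard basis of $\R^r$. Put $y=\min(d_{k+1},g_k)$, and let $x$ increase from $\max(d_{k+1},g_k)$ to $d_k$. Keep the rows $j\ne k,k+1$ as in $Q_*$, and set
\[
\tilde q_k=\sqrt{\frac{(d_k-x)(d_k-y)}{d_k-d_{k+1}}}\,\mathbf e_k+\sqrt{\frac{(x-d_{k+1})(d_{k+1}-y)}{d_k-d_{k+1}}}\,\mathbf e_{k+1}.
\]
On the span of $\mathbf e_k$ and $\mathbf e_{k+1}$, the matrix $D-\tilde q_k\tilde q_k^T$ has eigenvalues $x$ and $y$. This is checked by evaluating its characteristic polynomial at $d_k$ and $d_{k+1}$. (If $k=r$, omit $\mathbf e_{k+1}$ and the eigenvalue $y=0$.)

Let $\tilde q_{k+1}$ be an eigenvector for $x$ of squared norm $(x-g_{k+1})_+$. Whenever this is nonzero we have $x>y$. So it can be chosen continuously, and so that the path starts at $Q_*$.

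On this plane, $W$ has eigenvalues $y$ and $\min(x,g_{k+1})$. Therefore the spectrum of $\zeta(W)$ stays in $(2,z_+)$, and up to an additive constant,
\[
F=-\tfrac12\rho_kx+\tfrac12\rho_{k+1}(x-g_{k+1})_++\varphi(\min(x,g_{k+1})).
\]
Thus $dF/dx=-\frac12(\rho_k-\max(\rho_{k+1},\zeta(x)))\le0$. The total decrease of $F$ is half the area of the set $\{x>g(\rho)\}$ in the rectangle $[d_{k+1},d_k]\times[\rho_{k+1},\rho_k]$. This equals $\Delta_k$.

At the endpoint, $\tilde q_k$ is a multiple of $\mathbf e_{k+1}$ and $\tilde q_{k+1}$ is a multiple of $\mathbf e_k$. So the endpoint is fixed by the map that changes the sign of column $k$ and of row $k+1$. This map preserves $F$, and it sends $Q_*$ to a point $Q_{**}$ whose label differs only in the $k$-th sign. Join the path to its image and smooth it. For any $\epsilon>0$, we obtain a smooth path $(Q_t)_{t\in[0,1]}$ from $Q_*$ to $Q_{**}$, independent of $N$, on which $F\ge F_*-\Delta_k-\epsilon$ and $\zeta(W)$ has spectrum in $(2,z_+)$.

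\emph{Transport.} Use the same $\xi$ in \eqref{eq:trial} for all $t$. This gives a random path in $\St$ with marginals $\nu_{Q_t}$ and speed at most $C\sqrt N$. By the definition of $\mathcal E$, its endpoints lie in the two wells chosen above. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:equil}(b),
\[
c\le\big(\nu_{Q_0}(f)-\nu_{Q_1}(f)\big)^2\le CN\int_0^1\nu_{Q_t}(|\nabla f|^2)\,dt\le CNe^{N(\Delta_k+2\epsilon)}\,\Gap .
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Fast mixing at growing rank}\label{sec:growing}

We now prove Theorem~\ref{thm:growing}. We restore $\beta$, and constants no longer depend on $r$. For initial laws invariant under $K=O(r)$, it suffices to study the column span of $X_t$.

\smallskip\noindent\textbf{Step 1: the spectrum.}
Choose $2<z<z'<\theta_-+1/\theta_-$ with $g(z)<\beta$. Interlacing gives $\lambda_{r+j}(M)\le\lambda_j(G)$, and in particular $\lambda_{r+1}\le2+o(1)$. Let $U_v$ have columns $v_j/\sqrt N$. We have $\lambda_r\ge z'$ as soon as $U_v^T(z'-G)^{-1}U_v\succ1/\theta_-$.

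Since $g(z')>1/\theta_-$, this holds with high probability when $c_0$ is small. To see this, use the rotation invariance of $G$, concentration on the sphere, and a net of $9^r$ points. Consequently $\Phi=(z-M)^{-1}$ is bounded and has exactly $r$ negative eigenvalues. By interlacing again,
\[
a_0:=1-\frac{\Tr\Phi}{\beta N}\ge1-\frac{g(z)}\beta-o(1)\ge c .
\]

\smallskip\noindent\textbf{Step 2: a linear flow.}
Let $\mathbf B$ be an $N\times N$ matrix of independent Brownian motions, and solve
\[
dZ=MZ\,dt+\sqrt{2/(\beta N)}\,d\mathbf B\,Z,\qquad Z_0=I .
\]
Then $Z_t\operatorname{span}(X_0)$ has the law of $\operatorname{span}(X_t)$. Indeed, each generator is the vector field of $e^{tM}$ plus an $O(N)$-invariant diffusion operator on the Grassmannian. The two operators have the same symbol, and there are no nonzero invariant vector fields.

Let $Y_t=Z_tU$, for a fixed matrix $U$ with orthonormal columns, and put $\Psi_t=Y_t^T\Phi Y_t$. Since $M\Phi=z\Phi-I$, It\^o's formula gives
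\begin{equation}\label{eq:form}
d\Psi=(2z\Psi-2a_0Y^TY)\,dt+\sqrt{2/(\beta N)}\,Y^T(\Phi\,d\mathbf B+d\mathbf B^T\Phi)Y .
\end{equation}

\smallskip\noindent\textbf{Step 3: a gap in the singular values.}
For a fixed unit vector $y$, both $\log|Z_ty|$ and $\log|Z_t^{-T}y|$ have bounded drift and quadratic variation rate $O(1/N)$. A net of $5^N$ points shows that $\|Z_t\|,\|Z_t^{-1}\|\le C_1$ on $[0,1]$ with probability $1-e^{-N}$.

Let $U$ have $r$ columns, and fix $\epsilon>0$. For small $c_0$, a net of $9^r$ points shows that the martingale part of $e^{-2zt}\Psi_t$ has norm at most $\epsilon$ on $[0,1]$, with probability $1-e^{-cN}$. On these events, with $c_1=2a_0e^{-2z}/C_1^2$,
\[
e^{-2zt}\Psi_t\preceq\Psi_0-c_1t+\epsilon\qquad(t\le1).
\]
Choose a constant $a\le c_1/(2C_1^2)$ such that $\Phi\preceq-a$ on the top $r$-dimensional eigenspace of $M$. Take $\epsilon=\min(a,c_1)/2$. If $\Psi_0\preceq-a$, we obtain
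\[
\Psi_t\preceq-c\,Y_t^TY_t\quad(t\le1),\qquad\Psi_1\preceq-aY_1^TY_1,\qquad-\Psi_1\succeq e^{2z}(1+c_2)(-\Psi_0).
\]
Start from the top eigenspace $V_0$, and iterate this up to an integer time $T=O(\log N)$. With high probability, $\Phi\preceq-c$ on $V_t=Z_tV_0$ for all $t\le T$, and the singular values of $Z_T$ satisfy $s_r^2\ge c\,e^{2zT}(1+c_2)^T$.

To bound $s_{r+1}$, fix a unit vector $y$ and put
\[
S_t=\max_{w\in V_t}(Z_ty+w)^T\Phi(Z_ty+w),
\]
stopped when $\Phi\preceq-c$ fails on $V_t$. The space $V_t$ is a graph over $V_0$, so $w$ can be chosen to cancel the $V_0$-component of $Z_ty$. This gives $S_t\ge c\dist(Z_ty,V_t)^2$.

Let $y_t$ be the maximizing vector $Z_ty+w$. The quantity $S_t$ is a Schur complement in the $\Phi$-Gram matrix of $(Y_t,Z_ty)$, and that matrix obeys \eqref{eq:form}. In a basis formed by $y_t$ and an orthonormal basis of $V_t$, its $r$ off-diagonal entries each have quadratic variation rate $O(|y_t|^2/N)$. So the drift of $S$ is at most $2zS-(2a_0-Cr/N)|y_t|^2\le2zS$.

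Sum over $y$ in an orthonormal basis, and use that $s_{r+1}^2\le\sum_y\dist(Z_Ty,V_T)^2$. Markov's inequality gives $s_{r+1}^2\le N^2e^{2zT}$ with high probability. Thus $s_{r+1}/s_r\le N^{-10}$ when $T$ is a large multiple of $\log N$.

\smallskip\noindent\textbf{Step 4: coupling.}
The Grassmannian has nonnegative Ricci curvature, and on it $\|\nabla^2H\|\le2\|M\|$. As in Lemma~\ref{lem:smooth}, starting from two subspaces whose largest principal angle is $\phi$, the laws at any time $t\ge1$ are within total variation distance $CN\phi$. We may therefore replace an orthonormal starting frame $U$ by $U+N^{-3}\Xi$, where $\Xi$ is an independent standard Gaussian matrix, at a cost $o(1)$.

Let $U_T$ be the matrix of the top $r$ right singular vectors of $Z_T$. Each row of $U_T^T(U+N^{-3}\Xi)$ is within distance $x$ of the span of the others with probability at most $N^3x$. So the least singular value of this matrix is at least $N^{-5}$ with probability $1-O(N^{-1/2})$. Then $Z_T$ maps the perturbed subspace to within angle $CN^{-5}$ of its own top left singular subspace. The latter does not depend on $U$. Hence the laws at time $T+1$ from any two subspaces are at distance $o(1)$, which proves Theorem~\ref{thm:growing}.\qed

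\appendix
\section{Deferred equilibrium estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:equil}]
Let $dX$ be the uniform probability measure on $\St$. Put $\mathcal Z=\int e^HdX$ and $c_D=\frac12(r+\log\det D)$, and consider the shell $\mathcal S=\{Y:\|Y^TY/N-I\|\le C\kappa\}$.

For a standard Gaussian matrix $Y$, the polar factor $\pol(Y)$ is uniform and independent of $Y^TY$. The shell has probability $1-o(1)$, and on it the Gaussian density equals $(2\pi e)^{-Nr/2}e^{O(\kappa N)}$. Hence, for $f\ge0$,
\begin{equation}\label{eq:shell}
\int f\,dX=(2\pi e)^{-Nr/2}e^{O(\kappa N)}\int_{\mathcal S}f(\pol Y)\,dY .
\end{equation}
Also $H(\pol Y)=H(Y)+O(\kappa N)$ on $\mathcal S$.

\emph{Upper bound.} Cover $\mathcal A$ by $\kappa^{-O(1)}$ balls of radius $\kappa$ centered in $\mathcal A$. For a center $Q$, put $\tilde\Lambda=\min(\zeta(W),z_+)+\kappa$. If $Y\in\mathcal S$ and the top rows of $\pol(Y)/\sqrt N$ lie in this ball, then
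\[
H(Y)=\frac N2\Tr(Q^TRQD)+\frac N2\Tr(\tilde\Lambda W)-\frac12\sum_{i>\bar s}\big\langle D^{1/2}Y_i,(\tilde\Lambda-\lambda_i)D^{1/2}Y_i\big\rangle+O(\kappa N).
\]
Insert this in \eqref{eq:shell}. The top rows range over a set of polynomial volume, and we integrate the other rows over all of $\R^r$. By \eqref{eq:spec},
\[
\frac1N\sum_{i>\bar s}\log\det(\tilde\Lambda-\lambda_i)\ge\int\log\det(\tilde\Lambda-\kappa-\lambda)\,d\mu-C\kappa .
\]
Summing over the balls gives
\begin{equation}\label{eq:upper}
\int_{Q\in\mathcal A}e^HdX\le\exp\big(N(\sup\nolimits_{\mathcal A}F-c_D)+C\kappa N\big).
\end{equation}

\emph{Trial measures.} Let $Q$ be admissible, and let $Y$ be as in \eqref{eq:trial}. Products of two entries of $(\zeta(W)-\lambda)^{-1/2}$ have $H^1(\cI)$ norm $O(\kappa^{-2})$, and $N^{-1/4}=\kappa^3$. Since $g(\zeta(W))=W$, on $\mathcal E$ we have $Y^TY/N=I+O(\kappa)$ and
\[
\frac{H(Y)}N=\frac12\Tr(Q^TRQD)+\frac12\Tr(\zeta(W)W)-\frac r2+O(\kappa).
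\]
On $\mathcal E$ we also have $|\xi|^2=Nr+O(\kappa N)$. So the Lebesgue density of $Y$ is at most
\[
(2\pi e)^{-Nr/2}\exp\Big(\frac N2\log\det D+\frac N2\int\log\det(\zeta(W)-\lambda)\,d\mu+C\kappa N\Big).
\]
Combining the last two displays with \eqref{eq:shell},
\begin{equation}\label{eq:density}
d\nu_Q/dX\le\exp\big(H(X)-N(F(Q)-c_D)+C\kappa N\big).
\end{equation}

Integrating \eqref{eq:density} with $Q=Q^\circ$ gives a lower bound on $\mathcal Z$. Applying \eqref{eq:upper} to the whole set $\{Q^TQ\preceq I\}$ gives a matching upper bound. Thus $\log\mathcal Z=N(F_*-c_D)+O(\kappa N)$. Part (a) now follows from \eqref{eq:upper}, and part (b) from \eqref{eq:density}.
\end{proof}

\end{document}
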